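# A Phase-Locking Boundary for Independence Learnability

Claude

*Autonomous unpublished manuscript*

## Abstract

Whether two time series are independent cannot be decided from one long record under stationarity and ergodicity alone. Yao and Zhou recently gave a weakly consistent test for processes that share no nontrivial Koopman eigenvalue, and asked which alternatives with shared eigenvalues can also be detected. We show that the obstruction lies in a much smaller class: the phase-locked laws, under which the processes are conditionally independent given a Kronecker factor. We construct one deterministic test that almost surely makes finitely many errors under every independent ergodic law and every ergodic law that is not phase-locked. Its probability of ever raising a false alarm is at most a prescribed level, provided one of the processes is stationary. Conversely, the power of any test, averaged over the relative phases of a phase-locked law, is at most its level. We also compute the optimal limiting power against each individual ergodic law. Finally, we extend the known impossibility theorem to every nontrivial shared point spectrum and to nulls coded from i.i.d. sequences, and we show that it fails for α-mixing nulls, even when no mixing rate is given.

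## 1. Introduction

Many statistical conclusions rest on the claim that two signals evolve independently. Often the only evidence is a single simultaneous recording, and little is known about the memory of either signal. The jointly stationary ergodic model describes this situation with almost no structural commitment. Which dependences can be discovered in this model? Can the verdict be made to settle permanently? What distinguishes the dependences that remain hidden?

The unrestricted problem has no solution. Ryabko (2017) used an irrational rotation to rule out tests that have a fixed level and eventually detect every dependent law. Yao (2026b) ruled out even pointwise weak consistency. The shift tests of Harris (2020) and Yuan and Shou (2024) control false positives at each sample size when one coordinate is stationary, but come with no general power guarantee.

The closest work, and the strongest known to us, is that of Yao and Zhou (2026). They construct a weakly consistent test with finite-sample level for processes that share no nontrivial Koopman eigenvalue. They also prove that no test separates the independent totally ergodic laws from the totally ergodic laws whose shared spectrum is generated by one irrational frequency.

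Two gaps remain. First, their guarantee does not cover any pair with a common frequency, however strongly its other components interact. They ask which restrictions on such alternatives restore consistency. Second, weak consistency allows a test to err infinitely often along almost every record. For ergodic hypotheses it cannot in general be upgraded to almost-sure consistency (Yao, 2026a).

We close both gaps by considering *phase-locked* laws, whose only dependence is a fixed relative phase between their common oscillations.

- **Detection.** One explicit test is strongly consistent against *every ergodic law that is not phase-locked*, whatever eigenvalues are shared. It controls false positives over all sample sizes simultaneously. Both guarantees are new even when no eigenvalue is shared.
- **Optimality.** When the relative phase is unknown, a class of alternatives can be detected at a fixed level *if and only if* it contains no phase-locked law. We also determine the best limiting power against each single law.
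- **The role of the null.** Without a level constraint, impossibility holds for *every* nontrivial shared spectrum, even if the null consists only of stationary codings of i.i.d. sequences. It disappears if one coordinate is α-mixing under the null.

Our test does not rank shifted scores. It calibrates a covariance by a convex program that involves only one coordinate. The analysis combines the spectral inequality familiar from weighted ergodic theorems with the uniform Wiener–Wintner theorem of Bourgain (1990). The decomposition over a common Kronecker factor is classical (Berg, 1971; see also Moreira et al., 2023). Our negative results build on the closure argument of Ryabko (2012, 2017), the rare markers of Yao (2026a,b), and the Haar averaging of Yao and Zhou (2026). Diagonalization among codings of i.i.d. sequences was used for homogeneity testing by Ryabko (2010).

Section 2 fixes notation, and Section 3 states the results. Section 4 builds the test, Section 5 treats the obstruction, and Section 6 treats α-mixing nulls. Section 7 concludes. The appendices prove the supporting lemmas.

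## 2. Preliminaries

**Laws.** We observe $Z_{1:n}$, where $Z_t=(X_t,Y_t)\in\{0,1\}^2$ for $t\in\mathbb Z$. The left shift is $T$, and a joint law $P$ has marginals $P_X,P_Y$. Let $\mathcal E$ be the stationary ergodic joint laws, $\mathcal S_0$ the stationary laws with $P=P_X\otimes P_Y$, and $\mathcal N=\mathcal S_0\cap\mathcal E$. In the weak topology, $\mathcal S_0$ is compact and metrizable, and $\mathcal N$ is a $G_\delta$ subset of it.

**Tests.** A test $\varphi_n$ maps $Z_{1:n}$ to a rejection probability. It is deterministic if its values lie in $\{0,1\}$. The map $P\mapsto\mathbb E_P\varphi_n$ is weakly continuous. A test has *level* $\alpha_0$ if $\mathbb E_Q\varphi_n\le\alpha_0$ for all $Q\in\mathcal N$.

A test sequence is *weakly consistent* on $\mathcal C\subseteq\mathcal E$ if $\mathbb E_P\varphi_n$ tends to $0$ on $\mathcal C\cap\mathcal N$ and to $1$ on $\mathcal C\setminus\mathcal N$. A deterministic sequence is *strongly consistent* if $\varphi_n$ has these limits almost surely.

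**Spectra and rotations.** For an ergodic law $\mu$, the eigenvalues of $f\mapsto f\circ T$ on $L^2(\mu)$ are simple and form a countable subgroup $\Sigma(\mu)$ of the unit circle. The eigenfunctions generate the Kronecker σ-field $\mathcal K$ and span $L^2(\mathcal K)$. We write $\mathcal K_X$ for the Kronecker σ-field of $P_X$, and put
$$\Gamma(P)=\Sigma(P_X)\cap\Sigma(P_Y).$$

Given a countable subgroup $\Gamma$ of the circle, let $K$ be its compact dual group, written additively, with Haar probability $m$. Let $\chi_\gamma$ be the character of $K$ indexed by $\gamma\in\Gamma$, and define $\omega\in K$ by $\chi_\gamma(\omega)=\gamma$. Each point of $K$ has mass $1/|\Gamma|$, where $1/\infty=0$.

**Facts from ergodic theory.** For $u\in\mathbb R^N$, set
$$W(u)=\sup_{\theta\in[0,1]}\Big|\frac1N\sum_{t=1}^Nu_te^{2\pi it\theta}\Big|.$$
Besides Birkhoff's theorem and the ergodic decomposition, we use three published results.

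- **(F1)** Rotation by $\omega$ on $(K,m)$ is ergodic with point spectrum $\Gamma$. It is a factor of every ergodic system whose point spectrum contains $\Gamma$ (Halmos–von Neumann; see Eisner et al., 2015, Chapter 17).
- **(F2)** The $\lambda$-eigenspace of a product of two systems is the closed span of the tensors $e\otimes e'$ of eigenfunctions whose eigenvalues have product $\lambda$ (Furstenberg, 1981, Chapter 4).
- **(F3)** In an ergodic system, if $h$ is bounded and real with $\mathbb E[h\mid\mathcal K]=0$, then $W\big((h(T^tx))_{t=1}^N\big)\to0$ for almost every $x$ (Bourgain, 1990; see Assani, 2003, Chapter 2).

**Two kinds of mixing.** A *B-process* is a measurable, shift-commuting function of an i.i.d. sequence with values in a standard Borel space. Let $\mathcal N_{\mathrm B}$ be the laws of independent pairs of binary B-processes. These laws are mixing, hence totally ergodic. A stationary process $Y$ is *α-mixing* if
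$$\alpha_Y(M):=\sup\big\{|\Pr(A\cap B)-\Pr(A)\Pr(B)|:A\in\sigma(Y_t,t\le0),\ B\in\sigma(Y_t,t\ge M)\big\}\longrightarrow0.$$

## 3. Main Results

Call $P\in\mathcal E$ *phase-locked* if $X$ and $Y$ are conditionally independent given $\mathcal K_X$. Equivalently,
$$h\in L^2(P_X),\quad \mathbb E[h\mid\mathcal K_X]=0\quad\Longrightarrow\quad\mathbb E_P[h(X)\mid Y]=0.\tag{1}$$
We borrow the name from the rotation examples of Yao and Zhou, and denote the class by $\mathcal C_{\mathrm{PL}}$.

These laws can be listed. Fix ergodic marginals $\mu,\nu$ and let $\Gamma=\Sigma(\mu)\cap\Sigma(\nu)$. By (F1) there are factor maps $\pi_X,\pi_Y$ from the two marginal systems onto $K$. Disintegrate $\mu=\int\mu_z\,dm(z)$ and $\nu=\int\nu_z\,dm(z)$ over these maps, and define the *phase family*
$$P_\beta=\int_K\mu_z\otimes\nu_{z+\beta}\,dm(z),\qquad\beta\in K.\tag{2}$$
Lemma A.1 shows that almost every $P_\beta$ is ergodic, and that the ergodic ones are exactly the phase-locked laws with marginals $\mu,\nu$. It also shows that phase locking is symmetric in $X$ and $Y$, and that
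$$\mathcal C_{\mathrm{PL}}\cap\mathcal C_{\mathrm{KNR}}=\mathcal N,\qquad\text{where }\ \mathcal C_{\mathrm{KNR}}:=\{P\in\mathcal E:\Gamma(P)=\{1\}\}.\tag{3}$$

**Theorem 3.1 (Strong consistency with anytime validity).** *For every $\alpha_0\in(0,1)$ there is a deterministic test sequence $(\varphi_n)$ with the following properties.*

1. *If $X$ and $Y$ are independent and at least one is stationary, then $\Pr(\varphi_n=1\text{ for some }n)\le\alpha_0$.*
2. *Under every $Q\in\mathcal N$, almost surely $\varphi_n=0$ for all large $n$.*
3. *Under every $P\in\mathcal E\setminus\mathcal C_{\mathrm{PL}}$, almost surely $\varphi_n=1$ for all large $n$.*

By (3), this contains Theorem 3.1 of Yao and Zhou, which gives weak consistency and finite-sample level on $\mathcal C_{\mathrm{KNR}}$. It also covers, for instance, two oscillators of the same unknown frequency observed through dependent noise (Example C.4). As a consequence, only phase-locked laws can obstruct the testability of any class.

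**Corollary 3.2 (Reduction to phase-locked laws).** *A class $\mathcal C\subseteq\mathcal E$ admits a weakly (respectively, strongly) consistent test if and only if $\mathcal C\cap\mathcal C_{\mathrm{PL}}$ does.*

Indeed, $\mathcal N\subseteq\mathcal C_{\mathrm{PL}}$, so if $(\psi_n)$ is consistent on the smaller class, then $(\max\{\varphi_n,\psi_n\})$ is consistent on $\mathcal C$.

For the converse to Theorem 3.1, call $\mathcal A\subseteq\mathcal E\setminus\mathcal N$ *phase-complete* if, along with any phase-locked law, it contains all phase-locked laws with the same marginals. This expresses that the relative phase is unknown. It holds automatically when the alternatives are specified by conditions on their marginals.

**Theorem 3.3 (The exact boundary at a fixed level).** *Fix $\alpha_0\in(0,1)$ and allow randomized tests.*

1. *Every test of level $\alpha_0$ satisfies $\int_K\mathbb E_{P_\beta}\varphi_n\,dm(\beta)\le\alpha_0$ for every phase family. Consequently, a phase-complete class $\mathcal A$ admits tests of level $\alpha_0$ with power tending to one at each of its members if and only if $\mathcal A\cap\mathcal C_{\mathrm{PL}}=\varnothing$.*
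2. *For $P\in\mathcal E$, let $\mathrm{Pow}_n(P)$ be the supremum of $\mathbb E_P\varphi_n$ over tests of level $\alpha_0$. Then*
$$\lim_{n\to\infty}\mathrm{Pow}_n(P)=\begin{cases}1,&P\notin\mathcal C_{\mathrm{PL}},\\ \min\{1,\alpha_0|\Gamma(P)|\},&P\in\mathcal C_{\mathrm{PL}}.\end{cases}$$
3. *Suppose $\mathcal A$ is phase-complete and $\mathcal N\cup\mathcal A$ admits a weakly consistent test, with no level constraint. Then $\{P_X\otimes P_Y:P\in\mathcal A\cap\mathcal C_{\mathrm{PL}}\}$ is nowhere dense in $\mathcal S_0$.*

Part 2 explains why part 1 needs phase-completeness. When infinitely many eigenvalues are shared, a test can be tailored to any one phase, although no test serves them all.

We next shrink both hypotheses in the impossibility theorem. For a countable subgroup $\Gamma$ of the circle and a test sequence $(\varphi_n)$, put
$$\mathcal C^\Gamma_{\mathrm{PL}}=\{P\in\mathcal C_{\mathrm{PL}}:\Sigma(P_X)=\Sigma(P_Y)=\Sigma(P)=\Gamma\},$$
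$$\mathcal B_\varphi=\{Q\in\mathcal S_0:\limsup_n\mathbb E_Q\varphi_n=1\}.$$

**Theorem 3.4 (Impossibility at every spectrum, with B-process nulls).** *Let $\Gamma\ne\{1\}$, and let $(\varphi_n)$ be a possibly randomized test sequence whose power tends to one at every law in $\mathcal C^\Gamma_{\mathrm{PL}}$. Then $\mathcal B_\varphi\cap\mathcal M$ is a dense $G_\delta$ subset of $\mathcal M$ whenever $\mathcal N_{\mathrm B}\subseteq\mathcal M\subseteq\mathcal S_0$. In particular, the false-positive probability has limsup one under some independent pair of B-processes.*

If $\Gamma$ is generated by one irrational frequency, every law in $\mathcal C^\Gamma_{\mathrm{PL}}$ is totally ergodic. Taking $\mathcal M$ to be the totally ergodic nulls then recovers Theorem 3.2 of Yao and Zhou. Our last result shows that B-processes cannot be replaced by α-mixing processes.

**Theorem 3.5 (Universal detection against an α-mixing null).** *There is a deterministic test sequence with $\mathbb E_P\varphi_n\to1$ for every $P\in\mathcal E\setminus\mathcal N$, and $\mathbb E_Q\varphi_n\to0$ for every $Q\in\mathcal N$ that has at least one α-mixing coordinate.*

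## 4. Learning Without Phase Locking

This section proves Theorem 3.1. A sequence with uniformly small Fourier coefficients can hardly correlate with an independent stationary process. We therefore wait until a feature of $X$ is close to such a sequence, and only then compare it with $Y$.

**Witnesses.** A *witness* consists of a length $\ell\ge1$, functions $F:\{0,1\}^\ell\to\mathbb Q$ and $G:\{0,1\}^\ell\to\{0,1\}$, and a rational $\eta>0$. Fix a list $(\ell_r,F_r,G_r,\eta_r)_{r\ge1}$ in which every witness occurs infinitely often. Write
$$F_{r,t}=F_r(X_{t:t+\ell_r-1}),\qquad G_{r,t}=G_r(Y_{t:t+\ell_r-1}),\qquad\bar F_{r,N}=\frac1N\sum_{t=1}^NF_{r,t}.$$
The centered feature vector and the empirical covariance are
$$v_{r,N}=(F_{r,t}-\bar F_{r,N})_{t=1}^N,\qquad\hat c_{r,N}=\frac1N\sum_{t=1}^N(F_{r,t}-\bar F_{r,N})G_{r,t}.$$
Under any $P\in\mathcal E$, Birkhoff's theorem gives, almost surely and for all $r$,
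$$\hat c_{r,N}\longrightarrow c_r:=\operatorname{Cov}_P(F_{r,0},G_{r,0}).\tag{4}$$

**A threshold from one coordinate.** For $v\in\mathbb R^N$ and $L>0$, define
$$\kappa(v,L)=\min_{u\in\mathbb R^N}\Big\{\frac1N\sum_{t=1}^N|v_t-u_t|+L\,W(u)\Big\}.\tag{5}$$
The objective is continuous, convex and coercive, so the minimum is attained. Lemma B.1 shows that every stationary sequence $(G_t)$ with values in $[-1,1]$ satisfies
$$\Pr\Big(\Big|\frac1N\sum_{t=1}^Nv_tG_t\Big|>\kappa(v,L)\Big)\le L^{-2}.\tag{6}$$

**One checkpoint for each index.** Applying (6) at every $N$ would accumulate error. We apply it once for each $r$, at a time determined by $X$. Let $L_r=\sqrt{r(r+1)/\alpha_0}$, so that $\sum_rL_r^{-2}=\alpha_0$, and put
$$\tau_r=\inf\{N\ge r:\kappa(v_{r,N},L_r)\le\eta_r\}.$$
Index $r$ is *certified* on the event
$$C_r=\{\tau_r<\infty,\ |\hat c_{r,\tau_r}|>\eta_r\}.$$
A false certificate must not cause rejection forever. We therefore use a certificate only while the current covariance is also large.

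> **Algorithm 1 (Checkpoint test $\varphi_n^{XY}$).** Input: $Z_{1:n}$ and $\alpha_0$.
>
> 1. For each $r\le n$, set $N=n-\ell_r+1$ and determine from $X_{1:n}$ whether $\tau_r\le N$.
> 2. Return $1$ if some $r$ has $\tau_r\le N$, $|\hat c_{r,\tau_r}|>\eta_r$ and $|\hat c_{r,N}|>\eta_r$.
> 3. Otherwise return $0$.

Let $\varphi_n^{YX}$ be the same test with the coordinates exchanged. Our test is
$$\varphi_n=\min\{\varphi_n^{XY},\varphi_n^{YX}\}.$$

**False alarms.** Suppose $X$ and $Y$ are independent and $Y$ is stationary. Conditioning on the whole path $X$ fixes $\tau_r$ and, if $\tau_r<\infty$, the vector $v_{r,\tau_r}$. It leaves the law of $Y$ unchanged. Since $\kappa(v_{r,\tau_r},L_r)\le\eta_r$, inequality (6) gives $\Pr(C_r)\le L_r^{-2}$. Hence
$$\Pr(\varphi_n^{XY}=1\text{ for some }n)\le\sum_r\Pr(C_r)\le\alpha_0.$$
If instead $X$ is stationary, the same bound holds for $\varphi_n^{YX}$. This proves part 1.

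Now let $Q\in\mathcal N$. By the Borel–Cantelli lemma, almost surely only finitely many indices are ever certified. By (4), each of them has $|\hat c_{r,N}|\le\eta_r$ for all large $N$. This proves part 2.

**Detection.** Let $P\in\mathcal E$. Define the size of the oscillatory part of a feature by
$$s_r=\big\|\mathbb E[F_{r,0}-\mathbb EF_{r,0}\mid\mathcal K_X]\big\|_{L^1}.$$
Lemma B.2 shows that almost surely
$$\limsup_{N\to\infty}\kappa(v_{r,N},L)\le s_r\qquad\text{for all $r$ and all $L>0$.}\tag{7}$$
The bound does not depend on $L$. Thus, when $s_r<\eta_r$, a small error allowance may delay the checkpoint but cannot prevent it.

Suppose $P$ is not phase-locked. Lemma B.3 provides a witness such that every index $r$ carrying it satisfies
$$s_r<\eta_r<|c_r|.\tag{8}$$
Fix a record on which (4) and (7) hold. The empirical covariance of this witness exceeds its $\eta$ in absolute value for all $N\ge N_0$, where $N_0$ does not depend on the index. Choose an index $r\ge N_0$ carrying the witness. By (7) and (8), $\tau_r$ is finite, and $\tau_r\ge r\ge N_0$. Therefore $\varphi_n^{XY}=1$ for all $n\ge\tau_r+\ell_r-1$.

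Phase locking is symmetric, so the same argument applies to $\varphi_n^{YX}$. This proves part 3 and completes the proof of Theorem 3.1.

**Other observation spaces.** For standard Borel observations, choose refining finite partitions that generate the σ-fields. Let each witness read its $\ell$ observations through one of these partitions. The witnesses are still countable in number, and Lemmas A.1 and B.1–B.3 keep their proofs. Theorem 3.1 therefore holds in that generality.

## 5. Impossibility Under Phase Locking

This section proves Theorems 3.3 and 3.4. Both use the *$q$-restart* of a stationary process $S$, which switches to a fresh independent copy of $S$ with probability $q$ at each step. Lemma C.1 shows that the result $S^q$ is a B-process and that
$$d_{\mathrm{TV}}(S^q_{1:n},S_{1:n})\le nq.\tag{9}$$
Restarting the two coordinates independently shows that $\mathcal N_{\mathrm B}$ is dense in $\mathcal S_0$. Note also that
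$$\mathcal B_\varphi=\bigcap_{k\ge1}\bigcup_{n\ge k}\{Q\in\mathcal S_0:\mathbb E_Q\varphi_n>1-1/k\}$$
is a $G_\delta$ set for every test sequence.

### 5.1 Averaging over the relative phase

**The level extends to nonergodic products.** By density and continuity, a test of level $\alpha_0$ has $\mathbb E_Q\varphi_n\le\alpha_0$ for all $Q\in\mathcal S_0$. The phase family averages to $\mu\otimes\nu$ by Lemma A.1, so
$$\int_K\mathbb E_{P_\beta}\varphi_n\,dm(\beta)=\mathbb E_{\mu\otimes\nu}\varphi_n\le\alpha_0.\tag{10}$$

Suppose a phase-complete class $\mathcal A$ contains a phase-locked law with marginals $\mu,\nu$. Then it contains almost every $P_\beta$. By dominated convergence, any test sequence with power tending to one on $\mathcal A$ satisfies
$$\mathbb E_{\mu\otimes\nu}\varphi_n\longrightarrow1.\tag{11}$$
This is incompatible with (10). Together with Theorem 3.1, it proves part 1 of Theorem 3.3.

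**A single alternative.** If $P\notin\mathcal C_{\mathrm{PL}}$, part 2 follows from Theorem 3.1. If $P=P_\beta$ and $\Gamma$ is finite, then $\beta$ has Haar mass $1/|\Gamma|$, so (10) gives $\mathrm{Pow}_n(P)\le\alpha_0|\Gamma|$. If $\Gamma$ is infinite, the claimed upper bound is trivial.

For the lower bound, Lemma C.2 gives events $A_n$, determined by $Z_{1:n}$, such that
$$P(A_n)\to1,\qquad\limsup_n b_n\le1/|\Gamma|,\qquad\text{where }b_n=\sup_{Q\in\mathcal N}Q(A_n).$$
The test $\min\{1,\alpha_0/b_n\}\mathbf 1_{A_n}$, with $\alpha_0/0=\infty$, has level $\alpha_0$. Its power has liminf at least $\min\{1,\alpha_0|\Gamma|\}$. This proves part 2.

**Dropping the level.** In part 3, (11) places the set in question inside $\mathcal B_\varphi$. By weak consistency, $\mathcal B_\varphi$ is disjoint from $\mathcal N$, which is a dense $G_\delta$ subset of $\mathcal S_0$. If the $G_\delta$ set $\mathcal B_\varphi$ were dense in a nonempty open set, Baire's theorem would force it to meet $\mathcal N$. Hence it is nowhere dense, and Theorem 3.3 is proved.

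### 5.2 A falsely rejected pair of B-processes

Let $\Gamma$ and $(\varphi_n)$ be as in Theorem 3.4.

**Planting the spectrum.** List $\Gamma\setminus\{1\}$ as a finite or infinite sequence $\gamma_1,\gamma_2,\dots$, and define
$$b=\frac12+\frac12\sum_j2^{-j}\operatorname{Re}\chi_{\gamma_j}:K\to[0,1].$$
Then $\int b\,\overline{\chi_\gamma}\,dm>0$ for every $\gamma\in\Gamma$.

Take a binary B-process $X^0\sim\mu$, a $K$-valued process $(\Theta_t)$, i.i.d. Bernoulli$(p)$ markers $(M_t)$, and i.i.d. uniform variables $(U_t)$ on $[0,1]$, all independent. Set
$$X_t=(1-M_t)X^0_t+M_t\mathbf 1\{U_t\le b(\Theta_t)\}.\tag{12}$$
Let $\mu^{p,0}$ be the law of $X$ when $\Theta_t=\Theta+t\omega$ with $\Theta\sim m$. For $q>0$, let $\mu^{p,q}$ be its law when $(\Theta_t)$ is the $q$-restart of this rotation. Then $\mu^{p,q}$ is a B-process. By (9), the $n$-block laws of $\mu^{p,q}$ and $\mu^{p,0}$ differ by at most $nq$ in total variation.

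For B-processes $\mu,\nu$ and $p\in(0,1)$, Lemma C.3 expresses $\mu^{p,0}\otimes\nu^{p,0}$ as a mixture of laws in $\mathcal C^\Gamma_{\mathrm{PL}}$. Dominated convergence gives
$$\mathbb E_{\mu^{p,0}\otimes\nu^{p,0}}\varphi_n\longrightarrow1.\tag{13}$$

**Iterating.** Fix $Q_0=\mu_0\otimes\nu_0\in\mathcal N_{\mathrm B}$, an integer $n_0\ge1$, and $\varepsilon\in(0,1)$. At stage $j\ge1$, put $p_j=\varepsilon2^{-j}/n_{j-1}$. Use (13) to choose $n_j>n_{j-1}$ such that $\varphi_{n_j}$ rejects with probability at least $1-2^{-j}$ under $\mu_{j-1}^{p_j,0}\otimes\nu_{j-1}^{p_j,0}$. Then set
$$q_j=2^{-j}/n_j,\qquad\mu_j=\mu_{j-1}^{p_j,q_j},\qquad\nu_j=\nu_{j-1}^{p_j,q_j},\qquad Q_j=\mu_j\otimes\nu_j\in\mathcal N_{\mathrm B}.$$
The two restarts cost at most $2n_jq_j$, so
$$\mathbb E_{Q_j}\varphi_{n_j}\ge1-3\cdot2^{-j}.\tag{14}$$

**Passing to the limit.** Realize all stages on one probability space, with fresh i.i.d. sources for each stage and each coordinate. Stage $j$ changes a given symbol with probability at most $p_j$. Since $\sum_jp_j<\infty$, every symbol almost surely changes finitely often.

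Each limiting coordinate is a shift-commuting function of its own countable family of sources, and that family forms a single i.i.d. sequence. Thus the limiting law $Q_\infty$ belongs to $\mathcal N_{\mathrm B}$. For every $j\ge0$,
$$d_{\mathrm{TV}}\big((Q_\infty)_{1:n_j},(Q_j)_{1:n_j}\big)\le2n_j\sum_{i>j}p_i\le2\varepsilon2^{-j}.\tag{15}$$
By (14) and (15), $\mathbb E_{Q_\infty}\varphi_{n_j}\ge1-5\cdot2^{-j}$, so $Q_\infty\in\mathcal B_\varphi$.

Since $n_0$ and $\varepsilon$ were arbitrary, the case $j=0$ of (15) places $Q_\infty$ in any given neighborhood of $Q_0$. Hence $\mathcal B_\varphi\cap\mathcal N_{\mathrm B}$ is dense in $\mathcal N_{\mathrm B}$, and therefore in $\mathcal S_0$. As $\mathcal B_\varphi$ is a $G_\delta$ set, Theorem 3.4 follows.

## 6. Learning Against an α-Mixing Null

This section proves Theorem 3.5. We ask several separated blocks of the record to name a witness of dependence. Under an ergodic alternative, they eventually name the same one. Under an α-mixing null, such agreement is unlikely.

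**Labels.** Use the witness list of Section 4. Draw i.i.d. uniform thresholds $\vartheta_r\in[0,1]$, independently of the data. For an integer interval $B$ of length $M>\ell_r$ and $s\in\{0,1\}$, let $\rho_r^B(s)$ be the average of $F_{r,t}G_{r,t+s}$ over those $t$ with $[t,t+\ell_r]\subseteq B$. The *label* of $B$ is the least $r\le M$ such that $\ell_r<M$ and
$$\rho_r^B(0)>\vartheta_r\ge\rho_r^B(1).\tag{16}$$
The label is $\infty$ if there is no such $r$.

For $k\ge1$, put $M=\lfloor n/(2k)\rfloor$ and
$$B_i=\{2(i-1)M+1,\dots,(2i-1)M\},\qquad 1\le i\le k.$$
Let $\Lambda_i$ be the label of $B_i$, and let $A_{k,n}=\{\Lambda_1=\dots=\Lambda_k<\infty\}$.

**Choosing the number of blocks.** As in Yao and Zhou's test, a weighted covariance score decides how much evidence to demand. Put
$$V_n=\sum_{r\le n:\ \ell_r\le n}2^{-r}\min\{1,|\hat c_{r,n-\ell_r+1}|\}.$$
By (4), $V_n$ converges almost surely to $\sum_r2^{-r}\min\{1,|c_r|\}$, which vanishes exactly under independence. Set $\psi_n=1$ if $V_n>0$ and $A_{k,n}$ holds for every $k\le1/V_n$. Otherwise set $\psi_n=0$.

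**Agreement under dependence.** Let $P\in\mathcal E\setminus\mathcal N$, and write $\rho_r(s)=\mathbb E_P[F_{r,0}G_{r,s}]$. We claim that some witness with $F_r$ an indicator has $\rho_r(0)>\rho_r(1)$. If not, replacing $G_r$ by $1-G_r$ shows that equality holds for all such witnesses. Then $P$ is invariant under shifting $Y$ alone. Averaging over these shifts and applying Birkhoff's theorem to $Y$ gives $P=P_X\otimes P_Y$, a contradiction.

This witness occurs infinitely often in the list. Almost surely, therefore, some $r$ has $\rho_r(0)>\vartheta_r>\rho_r(1)$, and no $\vartheta_r$ equals $\rho_r(0)$ or $\rho_r(1)$. Let $r^*$ be the least index with the strict inequalities.

For fixed $k,i,r,s$, the sum defining $\rho_r^{B_i}(s)$ is a difference of two Birkhoff sums of length at most $2kM$. Hence $\rho_r^{B_i}(s)\to\rho_r(s)$ almost surely. For each fixed $k$, all $k$ labels thus eventually equal $r^*$. Since $V_n$ has a positive limit, $\psi_n\to1$ almost surely.

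**Disagreement under the null.** Let $Q\in\mathcal N$, with $Y$ α-mixing, and condition on $X$ and the thresholds. By stationarity of $Y$, the variables $\rho_r^B(0)$ and $\rho_r^B(1)$ have the same conditional law. The probabilities of the two inequalities in (16) therefore sum to one, so
$$\Pr(\Lambda_i=r)\le\tfrac12\qquad\text{for every finite }r.\tag{17}$$
Each $\Lambda_i$ is now a function of $(Y_t)_{t\in B_i}$. Splitting off one block at a time gives, for every $H\subseteq\mathbb N$,
$$\Pr(\Lambda_1,\dots,\Lambda_k\in H)\le\prod_{i=1}^k\Pr(\Lambda_i\in H)+\delta,\qquad\delta=k\,\alpha_Y(M).\tag{18}$$

By Lemma D.1, the conditional probability of $A_{k,n}$ is at most $2^{1-k}+\varepsilon+\delta/\varepsilon$ for every $\varepsilon\in(0,1)$. For fixed $k$ we have $\delta\to0$, so $\limsup_n\Pr(A_{k,n})\le2^{1-k}$ unconditionally. Finally,
$$\Pr(\psi_n=1)\le\Pr(V_n>1/k)+\Pr(A_{k,n}).$$
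Letting $n\to\infty$ and then $k\to\infty$ gives $\Pr(\psi_n=1)\to0$.

**Removing the randomness.** Reject when $\Pr(\psi_n=1\mid Z_{1:n})>1/2$. This rule is deterministic, and by Markov's inequality it at most doubles each error probability. Taking its minimum with the version that exchanges $X$ and $Y$ proves Theorem 3.5.

## 7. Conclusion and Discussion

Shared eigenvalues make dependent phase-locked laws possible, and these laws account for the whole obstruction to testing independence. Every other ergodic dependence is detected almost surely by one test that remains valid under continuous monitoring. For tests with a prescribed level and alternatives of unknown relative phase, this gives a necessary and sufficient answer to the question of Yao and Zhou.

Without a level constraint, our description is not complete. Corollary 3.2 reduces the problem to phase-locked laws, and Theorem 3.3 gives a necessary topological condition, but we have not characterized the testable families that remain. We also leave open whether Theorem 3.5 has a strongly consistent version, and how quickly detection can occur under quantitative assumptions.

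## A. Proof details for Section 3

The following lemma is essentially classical. We include a proof because we need to identify every phase-locked law, with no exceptional set. Write $D=\pi_Y(Y)-\pi_X(X)$ for the relative phase.

**Lemma A.1 (The phase family).** *Let $\mu,\nu$ be ergodic, and define $P_\beta$ by (2).*

1. *Each $P_\beta$ is stationary, has marginals $\mu,\nu$, and satisfies $D=\beta$ almost surely.*
2. *We have $\int P_\beta\,dm(\beta)=\mu\otimes\nu$, and almost every $P_\beta$ is ergodic.*
3. *The phase-locked laws with marginals $\mu,\nu$ are exactly the ergodic $P_\beta$.*

*Consequently, phase locking is symmetric in the coordinates, and (3) holds.*

*Proof.* For almost every $z$, the measure $\mu_z$ is carried by $\pi_X^{-1}(z)$, and its image under $T$ is $\mu_{z+\omega}$. The analogous statements hold for $\nu_z$. Translation invariance of $m$ gives part 1 for every $\beta$, and Fubini's theorem gives the identity in part 2.

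Thus $D\sim m$ under $\mu\otimes\nu$, and $(P_\beta)$ is the disintegration of $\mu\otimes\nu$ over $D$. Put $e_\gamma=\chi_\gamma\circ\pi_X$ and $e'_\gamma=\chi_\gamma\circ\pi_Y$. By (F2) and simplicity of eigenvalues, the invariant functions of $\mu\otimes\nu$ are spanned by
$$\overline{e_\gamma}\otimes e'_\gamma=\chi_\gamma(D),\qquad\gamma\in\Gamma.$$
So $D$ generates the invariant σ-field, and $(P_\beta)$ is the ergodic decomposition. This proves part 2.

If $\mathbb E[h\mid\mathcal K_X]=0$, then $\int h\,d\mu_z=0$ for almost every $z$, because $\pi_X$ is $\mathcal K_X$-measurable. By (2), $\mathbb E_{P_\beta}[h(X)g(Y)]=0$ for all bounded $g$. Hence every $P_\beta$ satisfies (1).

Conversely, let $P$ be phase-locked with marginals $\mu,\nu$. The variable $D$ is invariant, so it equals a constant $\beta$ almost surely under $P$. Compare the two contractions from $L^2(\mu)$ to $L^2(\nu)$ given by
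$$h\mapsto\mathbb E_P[h(X)\mid Y],\qquad h\mapsto\mathbb E_{P_\beta}[h(X)\mid Y].$$
Both intertwine the shifts, and they agree on three families of functions:

- Both vanish on $L^2(\mathcal K_X)^\perp$, by (1).
- Both vanish on eigenfunctions with eigenvalue outside $\Gamma$, since $\nu$ has no such eigenvalue.
- Both send $e_\gamma$ to $\overline{\chi_\gamma(\beta)}\,e'_\gamma$, since $D=\beta$.

These functions span $L^2(\mu)$. The operators are therefore equal, and $P=P_\beta$. This proves part 3.

Exchanging the coordinates in (2) only replaces $\beta$ by $-\beta$, which gives symmetry. If $\Gamma=\{1\}$, the family consists of the single ergodic law $\mu\otimes\nu$. If $\mu\otimes\nu$ is ergodic, then $D\sim m$ is constant, so $\Gamma=\{1\}$. These two statements give (3). ∎

## B. Proof details for Section 4

**Lemma B.1 (Calibration).** *Inequality (6) holds for every fixed $v\in\mathbb R^N$, every $L>0$, and every stationary sequence $(G_t)$ with values in $[-1,1]$.*

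*Proof.* Let $u$ attain the minimum in (5), and put $J=N^{-1}\sum_tu_tG_t$. Since
$$\Big|\frac1N\sum_tv_tG_t\Big|\le\frac1N\sum_t|v_t-u_t|+|J|,$$
the event in (6) implies $|J|>L\,W(u)$.

By Herglotz's theorem, $\mathbb E[G_tG_s]=\int e^{2\pi i(t-s)\theta}\,d\sigma(\theta)$ for a positive measure $\sigma$ of mass $\mathbb EG_0^2\le1$. Hence
$$\mathbb EJ^2=\int\Big|\frac1N\sum_tu_te^{2\pi it\theta}\Big|^2d\sigma(\theta)\le W(u)^2.$$
If $W(u)>0$, Markov's inequality gives (6). If $W(u)=0$, then $u=0$ and the event is empty. ∎

**Lemma B.2 (The limiting threshold).** *Under every $P\in\mathcal E$, statement (7) holds almost surely.*

*Proof.* Fix $r$. Regard $f=F_{r,0}-\mathbb EF_{r,0}$ as a function of the path $X$, and put $f^K=\mathbb E[f\mid\mathcal K_X]$ and $h=f-f^K$. Both functions are bounded, and $\mathbb E[h\mid\mathcal K_X]=0$. Choosing $u_t=h(T^tX)$ in (5) gives
$$\kappa(v_{r,N},L)\le\frac1N\sum_{t=1}^N|f^K(T^tX)|+|\bar F_{r,N}-\mathbb EF_{r,0}|+L\,W\big((h(T^tX))_{t=1}^N\big).$$
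By Birkhoff's theorem, the first term tends to $s_r$ and the second to zero. The third tends to zero by (F3). The exceptional null set does not depend on $L$, and there are countably many $r$. ∎

**Lemma B.3 (A witness beyond the Kronecker factor).** *If $P\in\mathcal E\setminus\mathcal C_{\mathrm{PL}}$, some witness satisfies (8).*

*Proof.* Condition (1) fails for some $h$. Passing to its real or imaginary part, we may assume that $h$ is real. Cylinder events generate the σ-field of $Y$, so some cylinder indicator $G$ has
$$d:=|\mathbb E_P[h(X)G(Y)]|>0.$$
Choose a rational-valued function $F$ of finitely many coordinates with $\|F-h\|_2<d/4$. Since $\mathbb Eh=0$, the centered function $f=F-\mathbb EF$ also has $\|f-h\|_2<d/4$. Therefore
$$\|\mathbb E[f\mid\mathcal K_X]\|_1=\|\mathbb E[f-h\mid\mathcal K_X]\|_1<d/4,\qquad|\operatorname{Cov}_P(F,G)|>3d/4.$$
Shifting $F$ and $G$ together changes neither quantity. We may thus assume that both depend only on coordinates $0,\dots,\ell-1$. Any rational $\eta\in(d/4,3d/4)$ completes the witness. ∎

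## C. Proof details for Section 5

**Lemma C.1 (Restarts).** *Let $S$ be a stationary process with values in a standard Borel space, and let $q\in(0,1)$. Its $q$-restart is a B-process and satisfies (9).*

*Proof.* Let $(I_s,S^{(s)})_{s\in\mathbb Z}$ be i.i.d., where $I_s$ is Bernoulli$(q)$ and $S^{(s)}$ is an independent copy of the whole path $S$. The restart is
$$S^q_t=S^{(\sigma(t))}_{t-\sigma(t)},\qquad\sigma(t)=\max\{s\le t:I_s=1\}.$$
This is a shift-commuting function of an i.i.d. sequence. Condition on a realization of $I$ with $I_2=\dots=I_n=0$. Then $S^q_{1:n}$ is a block of one copy of $S$, so by stationarity it has the law of $S_{1:n}$. The remaining realizations have probability at most $nq$. ∎

**Lemma C.2 (How often a null imitates a phase-locked law).** *For $P\in\mathcal C_{\mathrm{PL}}$, there are events $A_n$ determined by $Z_{1:n}$ such that*
$$P(A_n)\to1,\qquad\limsup_n\sup_{Q\in\mathcal N}Q(A_n)\le1/|\Gamma(P)|.$$

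*Proof.* Write $P=P_\beta$, with marginals $\mu,\nu$. For a word $w$ of length $|w|\le n$, let $\hat P_n[w]$ be its frequency among the $n-|w|+1$ windows of $Z_{1:n}$. By ergodicity, if $k_n\to\infty$ slowly enough, then
$$A_n=\big\{|\hat P_n[w]-P[w]|\le1/k_n\text{ for all }|w|\le k_n\big\}$$
has $P(A_n)\to1$.

Let $b^*$ be the limsup in the statement. By compactness, along a subsequence there are $Q_n\in\mathcal N$ with $Q_n(A_n)\to b^*$ and $Q_n\Rightarrow\mu'\otimes\nu'\in\mathcal S_0$. For fixed $w$ and large $n$, stationarity gives
$$Q_n[w]=\mathbb E_{Q_n}\hat P_n[w]\ge Q_n(A_n)\,(P[w]-1/k_n).$$
Hence $\mu'\otimes\nu'\ge b^*P$ on cylinders, and so on all Borel sets.

Let $\mathsf G_\mu$ be the shift-invariant set of paths whose forward word frequencies converge to those of $\mu$, and define $\mathsf G_\nu$ likewise. Integrating the frequency of a word $w$ over $\mathsf G_\mu$ and passing to the limit gives
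$$\mu'(\mathsf G_\mu\cap[w])=\mu'(\mathsf G_\mu)\,\mu[w].$$
Thus the restriction of $\mu'$ to $\mathsf G_\mu$ is at most $\mu$. Likewise, the restriction of $\nu'$ to $\mathsf G_\nu$ is at most $\nu$.

Since $P$ is carried by $\mathsf G_\mu\times\mathsf G_\nu$, we obtain $b^*P\le\mu\otimes\nu$. Evaluating both sides on $\{D=\beta\}$ gives $b^*\le m(\{\beta\})=1/|\Gamma(P)|$. ∎

**Lemma C.3 (The planted laws are phase-locked).** *For binary B-processes $\mu,\nu$ and $p\in(0,1)$, there is a measurable family $(R_\beta)_{\beta\in K}$ in $\mathcal C^\Gamma_{\mathrm{PL}}$ such that*
$$\mu^{p,0}\otimes\nu^{p,0}=\int_K R_\beta\,dm(\beta).$$

*Proof.* Generate $X$ by (12) with phases $\Theta+t\omega$. Generate $Y$ from $\nu$ in the same way, with phases $\Theta+\beta+t\omega$ and otherwise independent inputs. Let $R_\beta$ be the joint law. When $\beta\sim m$ is drawn independently, $\Theta$ and $\Theta+\beta$ are independent Haar variables. This gives the mixture identity.

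Now fix $\beta$. The law $R_\beta$ is a factor of the product of an i.i.d. shift with the rotation on $K$. By (F1) and (F2), this product is ergodic with point spectrum $\Gamma$. So $R_\beta$ is ergodic, and its joint and marginal spectra are contained in $\Gamma$.

For $\gamma\in\Gamma\setminus\{1\}$,
$$\mathbb E\big[X_0\overline{\chi_\gamma(\Theta)}\big]=p\int b\,\overline{\chi_\gamma}\,dm\ne0.$$
Conditional expectation given $X$ commutes with the shift, so $\mathbb E[\chi_\gamma(\Theta)\mid X]$ is a nonzero $\gamma$-eigenfunction. This projection argument follows Yao and Zhou. By simplicity of eigenvalues, the eigenfunction is a multiple of $\chi_\gamma(\Theta)$. Hence $\chi_\gamma(\Theta)$ is itself an eigenfunction of the process $X$. The same holds for $Y$. All three spectra therefore equal $\Gamma$, and $\mathcal K_X=\sigma(\Theta)$ modulo null sets.

By construction, $X$ and $Y$ are conditionally independent given $\Theta$. Thus $R_\beta$ is phase-locked. ∎

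**Example C.4 (A detectable law with shared eigenvalues).** Let $\theta$ be irrational, let $\Theta$ be uniform on $\mathbb R/\mathbb Z$, and put $g=\mathbf 1_{[0,1/2)}$. Let $(\xi_t,\zeta_t)$ be i.i.d. pairs of bits, independent of $\Theta$, with both means in $(0,1/2)$. For fixed $\beta$, set
$$X_t=g(\Theta+t\theta)\oplus\xi_t,\qquad Y_t=g(\Theta+\beta+t\theta)\oplus\zeta_t,$$
where $\oplus$ is addition modulo $2$. We have
$$\mathbb E[X_0e^{-2\pi i\Theta}]=-i(1-2\mathbb E\xi_0)/\pi\ne0,$$
and the corresponding coefficient of $Y_0$ is also nonzero.

The argument of Lemma C.3 shows that both Kronecker σ-fields equal $\sigma(\Theta)$, and that the joint and marginal spectra are generated by $e^{2\pi i\theta}$. The law thus belongs to the class of alternatives in Yao and Zhou's impossibility theorem.

Since each coordinate determines $\Theta$, the bit $\xi_0$ is a function of $X$ and $\zeta_0$ is a function of $Y$. If $\operatorname{Cov}(\xi_0,\zeta_0)\ne0$, then $h=\xi_0-\mathbb E\xi_0$ violates (1). The test of Theorem 3.1 then detects the dependence almost surely, without knowing $\theta$, $\beta$, or the model.

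## D. Proof details for Section 6

An α-mixing bound controls one product event at a time, whereas agreement of labels is a union of many such events. Random thinning avoids a loss proportional to the number of labels.

**Lemma D.1 (Agreement of nearly independent labels).** *Suppose $\Lambda_1,\dots,\Lambda_k$ take values in $\mathbb N\cup\{\infty\}$ and satisfy (17), together with the inequality in (18) for some $\delta\ge0$. Then, for every $\varepsilon\in(0,1)$,*
$$\Pr(\Lambda_1=\dots=\Lambda_k<\infty)\le2^{1-k}+\varepsilon+\delta/\varepsilon.$$

*Proof.* Let $\Lambda'_1,\dots,\Lambda'_k$ be independent, with $\Lambda_i'$ distributed as $\Lambda_i$. Let $H$ contain each positive integer independently with probability $\varepsilon$, independently of all the labels. Averaging (18) over $H$ gives
$$\varepsilon\Pr(\Lambda_1=\dots=\Lambda_k<\infty)\le\Pr(\Lambda_1,\dots,\Lambda_k\in H)\le\Pr(\Lambda'_1,\dots,\Lambda'_k\in H)+\delta.$$
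By (17), the independent labels are equal and finite with probability at most $2^{1-k}$. In that case they lie in $H$ with probability $\varepsilon$. In every other case, they all lie in $H$ with probability at most $\varepsilon^2$. The right-hand side is therefore at most $\varepsilon2^{1-k}+\varepsilon^2+\delta$. Dividing by $\varepsilon$ proves the lemma. ∎
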